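# Uniqueness of the action minimizers in the spatial isosceles three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For three bodies with masses $(1,m,1)$, we minimize the action between a collinear configuration and an isosceles configuration turned by an angle $\theta$. We prove that the minimizer is unique for every $m>0$ and every $\theta\in(0,\pi]$. It is the circular Euler orbit for $\theta\le\theta_0(m)=\frac\pi2\sqrt{(4m+1)/(4m+8)}$, a nondegenerate spatial orbit for $\theta_0<\theta<\pi$, and Broucke's collision orbit for $\theta=\pi$. The spatial orbits form a single analytic arc. As another application, we show that, up to scaling, this arc meets each regular negative energy surface with nonzero angular momentum exactly once.

## 1. Introduction

Since Chenciner and Montgomery [1] constructed the figure-eight orbit, many periodic solutions of the N-body problem have been obtained by minimizing the action. Such a construction rarely shows that the minimizer is unique, or that it varies continuously with the parameters. Chenciner [2] singled out uniqueness as a major open question. For the figure-eight it was settled only recently, by Stavriianov [3], using interval arithmetic.

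In the spatial isosceles problem, two equal masses rotate about an axis along which the third body moves. Offin and Cabral [4] and Shibayama [5] proved the existence of periodic and quasi-periodic orbits by minimization. Yan and Ouyang [6] computed the minimizers for equal masses as a function of the rotation angle $\theta$. They observed the Euler orbit for $\theta\le0.32\pi$, a spatial orbit for $0.33\pi\le\theta<\pi$, and Broucke's orbit [7] at $\theta=\pi$. Their numerical study, including the critical angle, was extended to masses $(1,m,1)$ in [8].

Later work has fixed the energy and angular momentum instead. Hu, Liu, Ou, Salomão and Yu [9] found a symmetric brake orbit on each regular compact energy surface. Further existence results are in [10, 11]. To our knowledge, none of these works decides the following questions. Is the Euler orbit the global minimizer all the way to its bifurcation? Is the spatial minimizer unique? Can it jump or branch before it reaches the collision orbit?

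We answer these questions for all masses and angles. Theorem 1 shows that there is exactly one minimizer among all paths in space, with no symmetry imposed, and identifies it. For equal masses the critical angle is $\frac\pi2\sqrt{5/12}\approx0.3227\pi$. Theorem 2 gives a uniqueness result at fixed energy and angular momentum.

For $\theta\le\pi/2$ we use convexity of the potential in the squared distances, an idea familiar from minimality proofs for relative equilibria such as [12]. That argument fails beyond a right angle. The main new step, in Section 4, is an estimate showing that the second variation nevertheless stays positive up to $\theta=\pi$. The proofs are not computer-assisted.

## 2. Variational method

The first step is to reduce the problem to two scalar functions. Let the masses be $(1,m,1)$, with center of mass at the origin. The rows of

$$Q(0)=\begin{bmatrix}-a&0&0\\0&0&0\\a&0&0\end{bmatrix},\qquad Q(1)=\begin{bmatrix}-b\cos\theta&-b\sin\theta&-md/2\\0&0&d\\b\cos\theta&b\sin\theta&-md/2\end{bmatrix}$$

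are the positions $q_1,q_2,q_3$ at times $0$ and $1$. We minimize

$$\mathcal A=\int_0^1\Big(\sum_i\tfrac12m_i|\dot q_i|^2+\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}\Big)dt\tag{1}$$

over all $H^1$ paths from $Q(0)$ to $Q(1)$ and all $a,b,d\ge0$. This is the problem of [6], with zero values of the parameters allowed.

Put

$$x=\tfrac12(q_3-q_1),\quad y=q_2-\tfrac12(q_1+q_3),\quad r=|x|,\quad z=|y|,\quad \rho=\sqrt{r^2+z^2},\quad \mu=\frac m{m+2}.$$

For $r,z\ge0$ in $H^1$ with $z(0)=0$, define

$$\mathcal F_\theta(r,z)=\int_0^1\Big(\frac{\dot r^2}2+\frac{\mu\dot z^2}2+V\Big)dt+\frac{\theta^2}{2\int_0^1r^{-2}dt},\qquad V=\frac1{4r}+\frac m\rho.\tag{2}$$

If $r$ has a zero, then $\int r^{-2}=\infty$ and the last term vanishes.

**Lemma 1.** *We have $\mathcal A\ge2\mathcal F_\theta$, and every pair $(r,z)$ has a lift to a path for which equality holds. The lift is unique if both of the following hold:*

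- *either $z\equiv0$, or $z>0$ on $(0,1]$;*
- *either $r>0$ and $\theta<\pi$, or $r$ vanishes only at $t=1$.*

*Proof.* The kinetic energy is $|\dot x|^2+\mu|\dot y|^2$, and $|\dot y|\ge|\dot z|$. By convexity, $|y-x|^{-1}+|y+x|^{-1}\ge2/\rho$. If $r>0$, the unit vector $n=x/r$ travels a distance at least $\theta$, so Cauchy's inequality gives $\int r^2|\dot n|^2\ge\theta^2/\int r^{-2}$. This proves the inequality.

For equality take $y=(0,0,z)$ and $x=r(\cos\phi,\sin\phi,0)$. If $r>0$, let $\phi(0)=0$ and $r^2\dot\phi=c:=\theta/\int r^{-2}$. Otherwise let $\phi$ jump from $0$ to $\theta$ at a zero of $r$.

In the stated cases, equality forces $y$ to have constant direction. It also forces $n$ to follow the unique shortest arc with $r^2|\dot n|$ constant or, in the collision case, to be constant. ∎

The second step is to study the critical points of $\mathcal F_\theta$. Those with $r>0$ satisfy

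$$\ddot r=\frac{c^2}{r^3}-p_1r,\qquad\ddot z=-p_2z,\qquad\dot r(0)=z(0)=\dot r(1)=\dot z(1)=0,\tag{3}$$

where $p_1=\frac1{4r^3}+\frac m{\rho^3}$ and $p_2=\frac{m+2}{\rho^3}$. Their lifts solve Newton's equations. By reflection, $(r,z)$ extends with period $4$, during which $\phi$ advances by $4\theta$.

Use $\phi\in[0,\theta]$ as the independent variable, denote $d/d\phi$ by a prime, and set

$$\omega=4c^2/r,\qquad\zeta=z/r,\qquad\Psi=(1+\zeta^2)^{-3/2}.$$

Then (3) becomes

$$\omega''+\omega=1+4m\Psi,\qquad\zeta''+\zeta=\frac{(1-8\Psi)\zeta}\omega,\tag{4}$$

with $\omega'(0)=\zeta(0)=\omega'(\theta)=\zeta'(\theta)=0$. For any scalar or vector function $\eta$, integration by parts gives

$$\int_0^1\Big(\big|\tfrac d{dt}(r\eta)\big|^2-p_1|r\eta|^2\Big)dt=c\int_0^\theta(|\eta'|^2-|\eta|^2)\,d\phi.\tag{5}$$

Write $\theta_0=\frac\pi2\sqrt{(4m+1)/(4m+8)}$, and note that $\theta_0<\pi/2$.

**Lemma 2.** *For $0<\theta\le\pi$, $\mathcal F_\theta$ has a minimizer. If $\theta>\theta_0$, every minimizer has $z>0$ on $(0,1]$, and $r$ is nonincreasing and positive on $[0,1)$. If $\theta_0<\theta<\pi$, then also $r(1)>0$.*

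*Proof.* The last term of (2) is at least $\frac12\theta^2\min r^2$. Hence $\mathcal F_\theta$ is coercive, and the direct method gives a minimizer. Let $(r,z)$ be any minimizer, with $\theta>\theta_0$.

*Monotonicity.* The function $z$ is nondecreasing, since otherwise replacing it by $\int_0^t|\dot z|$ lowers the action. Let $r^*$ be the nonincreasing rearrangement of $r$. It has the same integrals of $r^{-1}$ and $r^{-2}$, and $\int(\dot r^*)^2\le\int\dot r^2$ [13]. Since $\partial_r\partial_z\rho^{-1}\ge0$, Lorentz's inequality [14] says that $\int\rho^{-1}$ is smallest when $r$ and $z$ are oppositely ordered. Thus $(r^*,z)$ is also a minimizer. Finiteness of the action gives $r^*>0$ on $[0,1)$.

The equation for $z$ now shows that either $z\equiv0$ or $z>0$ on $(0,1]$. In the second case, $\ddot z=-(m+2)z/\rho^3$ holds for both minimizers, so $r=r^*$.

*The case $z\equiv0$ is impossible.* If $r^*(1)=0$, then $\int t^2(r^*)^{-3}dt=\infty$, and $z=\varepsilon t$ lowers the action for small $\varepsilon$. If $r>0$, formula (5) shows that the second variation in the direction $\delta z=r\eta$ is

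$$\mu c\int_0^\theta\big(\eta'^2-(1+7/\omega)\eta^2\big)d\phi.$$

Take $\eta=\sin(\pi\phi/2\theta)$. The integral is negative for $\theta\ge\pi/2$. For $\theta<\pi/2$, equation (4) forces $\omega\equiv1+4m$, and the integral is negative because $\theta>\theta_0$.

*There is no collision for $\theta<\pi$.* We use a parabolic detour, as in Marchal's argument (see [2]). Suppose $r(1)=0$, and put $\delta=r(1-\varepsilon)$. Since $\varepsilon/\delta\le\int r^{-1}$, we have $\varepsilon=O(\delta)$. The interval $[1-\varepsilon,1]$ contributes at least $\int|\dot r|/\sqrt{2r}=\sqrt{2\delta}$ to $\mathcal F_\theta$.

Replace this final piece as follows. Keep $z$ constant, and let $x$ follow the parabolic Kepler arc for the potential $1/(4r)$ that starts at radius $\delta$ and reaches pericenter after turning through $\theta$. This arc has duration $O(\delta^{3/2})$ and Kepler action $\sqrt{2\delta}\sin(\theta/2)$. The term $m/\rho$ adds $O(\delta^{3/2})$.

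The new path has duration $T\ge1-\varepsilon$. Rescaling it to duration $1$ multiplies its action by $T^{-1/3}\le1+O(\delta)$. The total change is at most $-\sqrt{2\delta}\,(1-\sin(\theta/2))+O(\delta)<0$, a contradiction. ∎

Call a solution of (3) **monotone** if $c>0$, $r>0$, $\dot r\le0$, and $z>0$ on $(0,1]$. Its angle is $\theta=c\int r^{-2}dt$. For such a solution put

$$\kappa=-\cos\theta,\qquad e=\omega(\theta)-1,\qquad E=e\kappa,$$

$$M=\int_0^\theta\Psi\cos\phi\,d\phi,\qquad Y=\int_0^\theta\Psi\sin\phi\,d\phi,\qquad X=\int_0^\theta\min(1,8\Psi)\sin\phi\,d\phi.$$

**Lemma 3.** *A monotone solution has $\theta<\pi$, $\zeta'>0$ on $[0,\theta)$, $\dot r<0$ on $(0,1)$, and $\ddot r(0)<0<\ddot r(1)$. If $\theta\ge\pi/2$, then $\zeta(\theta)>\sqrt3$ and*

$$e\sin\theta=4mM>0,\qquad\omega(0)=1-E+4mY,\qquad0<X\le1-E.\tag{6}$$

*In particular, $X\le1$ and $\omega\ge X$ in that case.*

*Proof.* The function $z$ is strictly concave with $\dot z(1)=0$, so $\dot z>0$ on $[0,1)$. Thus $\zeta'>0$, and

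$$(\omega')''+\omega'=4m\Psi'<0\quad\text{on }(0,\theta).$$

If $\theta\ge\pi$, multiplying by $\sin\phi$ and integrating over $[0,\pi]$ gives $\omega'(\pi)<0$, which is impossible. So $\theta<\pi$. The Dirichlet Green's function of $-d^2/d\phi^2-1$ on $[0,\theta]$ is then positive. It gives $\omega'>0$ in the interior and $\omega''(0)>0>\omega''(\theta)$.

Integrating the first equation of (4) against $\cos\phi$ and $\sin\phi$ gives the two identities in (6). Also $M=\Psi(\theta)\sin\theta-\int\Psi'\sin\phi>0$.

Finally, put $\xi=z/z(1)\in[0,1]$, so that $\zeta/\omega=\xi\,\zeta(\theta)/\omega(\theta)$. Integrating the second equation against $\sin\phi$ gives

$$\kappa(1+e)=\int_0^\theta(1-8\Psi)\,\xi\sin\phi\,d\phi.$$

Since $\kappa\ge0$, we must have $\Psi<1/8$ somewhere, that is, $\zeta(\theta)>\sqrt3$. Subtracting the identity from $1+\kappa=\int\sin\phi$ gives

$$1-E=\int_0^\theta(1-\xi+8\Psi\xi)\sin\phi\,d\phi\ge X.\qquad∎$$

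## 3. Application to spatial isosceles orbits

**Theorem 1.** *For every $m>0$ and $\theta\in(0,\pi]$, the action (1) has exactly one minimizer $\mathcal P_\theta$. It depends continuously on $\theta$ in the uniform norm, and has one of three types.*

**(I)** *For $\theta\le\theta_0$, it is the circular Euler orbit $z=0$, $r^3=(4m+1)/(4\theta^2)$.*

**(II)** *For $\theta_0<\theta<\pi$, it is a collision-free spatial isosceles orbit. Its pair $(r,z)$ is the only monotone solution of angle $\theta$. This pair is a nondegenerate minimum of $\mathcal F_\theta$ and is real-analytic in $(\theta,m)$.*

**(III)** *For $\theta=\pi$, it is a quarter period of Broucke's orbit. The motion is planar, and bodies 1 and 3 collide at $t=1$, when body 2 reaches its greatest height.*

The proof uses the following result, established in Section 4.

**Proposition 4.** *The second variation of $\mathcal F_\theta$ is positive definite at every monotone solution.*

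By Lemma 1, it suffices to study $\mathcal F_\theta$. We treat the cases in turn.

**Case (I), and case (II) with $\theta\le\pi/2$.** Let $(r_*,z_*)$ be either the Euler solution with $\theta\le\theta_0$ or a monotone solution with $\theta\le\pi/2$. Evaluate $p_1,p_2$ along it. Let $(r,z)$ be any other pair, with lift $x$.

The function $V$ is strictly convex in $(r^2,z^2)$. Its tangent plane inequality gives

$$2\mathcal F_\theta(r,z)-2\mathcal F_\theta(r_*,z_*)>\int_0^1(|\dot x|^2-p_1|x|^2)\,dt+\mu\int_0^1(\dot z^2-p_2z^2)\,dt.\tag{7}$$

Here we used that both integrals vanish at $(r_*,z_*)$.

The second integral is nonnegative. For a monotone solution it equals $\int z_*^2\big(\frac d{dt}(z/z_*)\big)^2$. For the Euler solution, use $p_2=(\pi\theta/2\theta_0)^2\le\pi^2/4$ and Wirtinger's inequality.

For the first integral write $x=r_*\eta$ and apply (5). With its endpoints $\eta_0,\eta_1$ fixed, $\int(|\eta'|^2-|\eta|^2)$ is minimized by the solution of $\eta''+\eta=0$. Hence

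$$\int_0^\theta(|\eta'|^2-|\eta|^2)\ge\frac{(|\eta_0|^2+|\eta_1|^2)\cos\theta-2\eta_0\cdot\eta_1}{\sin\theta}=(|\eta_0|-|\eta_1|)^2\cot\theta\ge0.$$

Thus $(r_*,z_*)$ is the unique minimizer. This proves (I), and shows that no monotone solution has $\theta\le\theta_0$. Together with Lemma 2, it gives exactly one monotone solution for each $\theta\in(\theta_0,\pi/2]$.

**Case (II) with $\theta>\pi/2$.** Let $\mathcal M$ be the set of monotone solutions with angle in $[\pi/2,\pi)$. We show that the angle map $\mathcal M\to[\pi/2,\pi)$ is a finite covering.

The Hessian of $\mathcal F_\theta$ is a compact perturbation of a coercive form, so Proposition 4 makes it invertible. The implicit function theorem continues each monotone solution uniquely and analytically in $(\theta,m)$. Nearby critical points are $C^2$-close by (3). They remain monotone by the strict inequalities in Lemma 3. Thus the angle map is a local homeomorphism.

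To see that it is proper, take a sequence with angles in $[\pi/2,\theta_1]$, where $\theta_1<\pi$.

- By (6), $\omega\le1+e\le1+4m/\sin\theta_1$.
- If $\omega(0)\to0$, then $X\to0$, so $\Psi\to0$ in measure. Then $M\to0$ and $e\to0$, contradicting $\omega(0)\ge1-E$. Hence $\omega$ is bounded away from zero.
- From (4), $(\omega\zeta'-\zeta\omega')'=-4(m+2)\Psi\zeta$. Hence $0<\omega(0)\zeta'(0)\le4(m+2)\pi$.

A subsequence of the initial data for (4) therefore converges, and so do the solutions. The limit has $\omega'\ge0$, $\zeta'\ge0$ and $\zeta(\theta)\ge\sqrt3$. Recover time from $dt=16c^3\omega^{-2}d\phi$, choosing $c$ to make the duration $1$. The limit is then again a monotone solution.

The angle map is consequently a finite covering. It has one point over $\pi/2$, and hence one point over every angle. By Lemma 2, every minimizer is this solution. Nondegeneracy and analyticity hold throughout $(\theta_0,\pi)$ by the preceding implicit function argument.

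**Case (III).** Lemmas 2 and 3 force $r(1)=0$. Given two minimizers, set

$$r^2=\tfrac12(r_1^2+r_2^2),\qquad z^2=\tfrac12(z_1^2+z_2^2).$$

Then $r(1)=0$, $\dot r^2\le\frac12(\dot r_1^2+\dot r_2^2)$, and the same inequality holds for $z$. Strict convexity of $V$ in $(r^2,z^2)$ shows that the two minimizers coincide.

The minimizer solves the equations in (3) with $c=0$ on $[0,1)$. It satisfies $\dot r(0)=z(0)=r(1)=\dot z(1)=0$ and $z(1)>0$. This is the motion described in (III).

**Continuity.** If $\theta_n\to\theta$, then $\mathcal F_{\theta_n}/\mathcal F_\theta\to1$ uniformly on pairs of finite action. The minimizers for $\theta_n$ thus form a minimizing sequence for $\mathcal F_\theta$. They converge uniformly to its unique minimizer. For $\theta<\pi$, their lifts converge as well. As $\theta_n\uparrow\pi$, Fatou's lemma gives $c_n\to0$, so $\phi_n\to0$ locally uniformly on $[0,1)$. Since $r(1)=0$, the lifts again converge uniformly. ∎

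## 4. Positivity of the second variation

Fix a monotone solution, and take $\delta r=ru$ and $\delta z=\chi$, with $\chi(0)=0$. The last term of (2) has second variation $\frac{4c}\theta(\int u\,d\phi)^2-3c\int u^2d\phi$. Also,

$$D^2V=-p_1\delta r^2-\mu p_2\chi^2+\frac{3\delta r^2}{4r^3}+\frac{3m(r\delta r+z\chi)^2}{\rho^5}.$$

Using (5), we obtain

$$\delta^2\mathcal F_\theta=c\Big[\mathcal B(u)+\int_0^\theta\frac{3u^2}\omega d\phi\Big]+\mu\int_0^1(\dot\chi^2-p_2\chi^2)dt+3m\int_0^1\frac{(r^2u+z\chi)^2}{\rho^5}dt,\tag{8}$$

where

$$\mathcal B(u)=\int_0^\theta\big(u'^2-4(u-\bar u)^2\big)d\phi$$

and $\bar u$ is the mean of $u$ on $[0,\theta]$.

The middle term of (8) is nonnegative, as in (7). The last is nonnegative, and is positive when $u=0$ and $\chi\ne0$. It remains to show that the bracket is positive for $u\ne0$.

The nonzero Neumann eigenvalues of $-d^2/d\phi^2$ are $(k\pi/\theta)^2$, $k\ge1$. Hence $\mathcal B\ge0$ for $\theta\le\pi/2$, which settles that range. From now on let $\pi/2<\theta<\pi$. Then $\mathcal B$ has Morse index one.

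The next lemma says that the weight $\Psi$ is concentrated near $\phi=0$. Its constants do not depend on $m$.

**Lemma 5.** *The ratio $R=Y/M$ satisfies $0<R<1$ and $0<E<(1-R^2)/(1+R^2)$.*

*Proof.* Define $\alpha\in(0,\pi/4]$ by $X=2\sin^2\alpha$. By (6), $0<E\le\cos2\alpha$. It therefore suffices to prove $R<\tan\alpha$. Equivalently, we must show $I_2<I_1$, where

$$I_1=\int_0^\alpha\Psi\sin(\alpha-\phi)\,d\phi,\qquad I_2=\int_\alpha^\theta\Psi\sin(\phi-\alpha)\,d\phi.$$

Let $\phi_*$ be the angle at which $\zeta=\sqrt3$, so that $\Psi=1/8$. Since $X>1-\cos\phi_*$, we have $\phi_*<2\alpha$.

*Step 1: bounds on $\zeta$.* Put

$$D=\zeta'^2+\zeta^2,\qquad P(\zeta)=\zeta^2-11+\frac{16}{\sqrt{1+\zeta^2}}.$$

Equation (4) gives $D'=(P(\zeta))'/\omega$. The function $P$ decreases from $5$ to $0$ on $[0,\sqrt3]$, then increases, and $P(3)<5$. Write $\beta^2=D(\phi_*)$. Since $\omega\ge X$,

$$D\ge\beta^2\ \text{everywhere},\qquad D\le\beta^2+5/X\ \text{wherever }\zeta\le3.$$

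As $\zeta$ is increasing, the first inequality implies $\zeta\ge\beta\sin\phi$ on $[0,\pi/2]$ and $\zeta\ge\beta$ afterwards.

We claim that $X\beta^2\le9$. This is immediate for $\beta\le3$. Otherwise define $\psi\in(0,\pi/2)$ by $\sin\psi=\sqrt3/\beta$. Using the primitive

$$\int\frac{\sin\phi\,d\phi}{(1+\beta^2\sin^2\phi)^{3/2}}=-\frac{\cos\phi}{(1+\beta^2)\sqrt{1+\beta^2\sin^2\phi}},\tag{9}$$

and splitting the integral for $X$ at $\psi$ and $\pi/2$, we find

$$X\le1-\cos\psi+\frac{4\cos\psi}{1+\beta^2}+\frac8{(1+\beta^2)^{3/2}}\le\frac{2+4+8/3}{\beta^2}<\frac9{\beta^2}.$$

Consequently $D\le A^2:=14/X$ wherever $\zeta\le3$. Since $A\sin\alpha=\sqrt7<3$, it follows that $\zeta\le A\sin\phi$ on $[0,\alpha]$.

*Step 2: a lower bound for $I_1$.* Use (9), together with the primitive $\sin\phi/\sqrt{1+A^2\sin^2\phi}$ for the cosine term. This gives

$$I_1\ge\int_0^\alpha\frac{\sin(\alpha-\phi)\,d\phi}{(1+A^2\sin^2\phi)^{3/2}}=\frac{\sin^2\alpha}{\sqrt8+\cos\alpha}>0.26\sin^2\alpha.$$

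*Step 3: an upper bound for $I_2$.* For $\alpha\le\psi\le\pi$,

$$\int_\alpha^\psi[\sin\phi-\sin(\phi-\alpha)]\,d\phi=2\sin\tfrac\alpha2\,\big[\sin(\psi-\tfrac\alpha2)-\sin\tfrac\alpha2\big]\ge0.$$

The function $\min(1,8\Psi)$ is positive and nonincreasing. Integration by parts therefore yields

$$I_2\le\frac18\int_\alpha^\theta\min(1,8\Psi)\sin\phi\,d\phi+\int_\alpha^\theta(\Psi-\tfrac18)_+\sin(\phi-\alpha)\,d\phi.\tag{10}$$

If $\phi_*\le\alpha$, the last integral vanishes, and $I_2\le X/8=0.25\sin^2\alpha$.

If $\alpha<\phi_*<2\alpha$, the first term of (10) equals $\frac18(X-1+\cos\alpha)\le\frac3{16}\sin^2\alpha$. By (4), $\zeta$ is concave on $[0,\phi_*]$, so $\zeta\ge\sqrt3\,\phi/(2\alpha)$ there. The function $(1+\zeta^2)^{-3/2}$ is convex for $\zeta\ge1/2$, and $(7/4)^{-3/2}-1/8<0.31$. Hence

$$(\Psi-\tfrac18)_+\le0.31\,(2-\phi/\alpha)\quad\text{on }[\alpha,2\alpha].$$

Since $\alpha^2\le\frac{\pi^2}8\sin^2\alpha$, the last integral in (10) is at most $0.31\alpha^2/6<0.064\sin^2\alpha$. Thus $I_2<0.252\sin^2\alpha$.

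In both cases $I_2<I_1$. ∎

We next introduce the test function. Put

$$s=\theta-\phi,\quad g=\frac{\sin\theta}\theta,\quad\tau=\cot\frac\theta2,\quad\sigma=\cos s-g,$$

$$S_0=\int_0^\theta\sigma^2d\phi,\qquad S_1=\int_0^\theta\sigma^2\cos s\,d\phi,\qquad w=S_1/S_0.$$

Note that $\int_0^\theta\sigma\,d\phi=0$.

**Lemma 6.** *If $0\le R\le1$ and $0\le E\le(1-R^2)/(1+R^2)$, then*

$$E\,[w+R\tau(1-w)]<\tfrac12(g+w).\tag{11}$$

*Proof.* We first show that $0\le w\le(1-\kappa)/2$. Direct integration gives

$$S_0=\frac\theta2-\frac{\kappa\sin\theta}2-\frac{\sin^2\theta}\theta,\qquad S_1=\frac{\sin^3\theta}{\theta^2}\Big(1-\theta\cot\theta-\frac{\theta^2}3\Big).$$

The power series of $\theta\cot\theta$ shows that $S_1\ge0$. For the upper bound, consider

$$N(\theta)=\theta^2\Big(S_0-\frac{2S_1}{1-\kappa}\Big)=\frac{\theta^3}2+\frac{4+\kappa}6\,\theta^2\sin\theta-\theta(1+\kappa)^2-2(1+\kappa)\sin\theta.$$

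We have $N(\pi/2)=\pi^3/16+\pi^2/6-\pi/2-2>0.01$, and

$$\frac{3}{\theta^2}\frac{dN}{d\theta}=5-2\kappa-\kappa^2-(2+5\kappa)\frac{\sin\theta}\theta-\frac{9(1-\kappa^2)}{\theta^2}.$$

Use $\theta\ge1.57+\kappa$ and $\sin\theta\le1-\kappa^2/2$. After multiplication by $(1.57+\kappa)^2$, the right side is at least

$$0.1845+0.9202\kappa+1.8251\kappa^2-0.215\kappa^3+1.5\kappa^4,$$

which is positive on $[0,1]$. Hence $N>0$, and the bound on $w$ follows.

Inequality (11) is affine in $w$, so it is enough to check it at $w=0$ and at $w=(1-\kappa)/2=\cos^2(\theta/2)$. There it reads, respectively,

$$ER<\frac{1+\kappa}{2\theta},\qquad E(\tau+R)<\frac\tau2+\frac1\theta.\tag{12}$$

Define the convex function

$$G(\tau)=\max_{0\le R\le1}\frac{(1-R^2)(\tau+R)}{1+R^2}.$$

The bound $G(\tau)\le\lambda$ means that $R^3+(\lambda+\tau)R^2-R+\lambda-\tau\ge0$ on $[0,1]$. Since $R^3\ge2R_0R^2-R_0^2R$, for $\lambda>\tau$ and $R_0>0$ it is sufficient that

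$$4(\lambda-\tau)(\lambda+\tau+2R_0)\ge(1+R_0^2)^2.$$

This holds for $(\tau,\lambda,R_0)=(0,\,0.31,\,\frac12)$, $(0.4,\,0.59,\,\frac13)$ and $(1,\,1.12,\,\frac15)$. Thus

$$G(0)\le0.31,\qquad G(0.4)\le0.59,\qquad G(1)\le1.12.$$

Concavity of $1-\cos\theta$ on $[\pi/2,\pi]$ gives $(1+\kappa)/(2\theta)\ge1/\pi>0.31$. This proves the first inequality in (12).

The function $\tau/2+1/\theta$ is convex in $\tau\in[0,1]$, because its derivative $\frac12+2\sin^2(\theta/2)/\theta^2$ is increasing in $\tau$. It therefore lies above its two endpoint tangents:

- The tangent at $\tau=0$ exceeds $0.318$ at $0$ and $0.599$ at $0.4$.
- The tangent at $\tau=1$ exceeds $0.593$ at $0.4$ and $1.136$ at $1$.

By convexity, $G$ lies below the first tangent on $[0,0.4]$ and below the second on $[0.4,1]$. This proves the second inequality in (12). ∎

*Proof of Proposition 4.* The function $\omega''\sin s+\omega'\cos s$ vanishes at $\phi=\theta$ and has derivative $4m\Psi'\sin s\le0$. It is therefore nonnegative, and $\omega'/\sin s$ is nondecreasing. In other words, $\omega$ is a convex function of $\cos s$. It lies below its chord, which by (6) gives

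$$\omega\le1+e\,[\cos s+R\tau(1-\cos s)].$$

Consequently,

$$\int\sigma^2\omega\le S_0\big(1+e\,[w+R\tau(1-w)]\big).$$

Now set $v=\cos s+\cos^2s/(2\kappa)$. Then $v'=0$ at both endpoints, and $v''+4(v-\bar v)=3\sigma$. The bilinear form associated with $\mathcal B$ thus satisfies $\mathcal B(v,u)=-3\int\sigma u$. Moreover,

$$\int\sigma v=S_0\Big(1+\frac{g+w}{2\kappa}\Big).$$

Lemmas 5 and 6 therefore give

$$\int\sigma v>\int\sigma^2\omega>0.\tag{13}$$

In particular, $\mathcal B(v)<0$. Write $u=u_1+\lambda v$ with $\int\sigma u_1=0$. Then $u_1$ is $\mathcal B$-orthogonal to $v$. Since $\mathcal B$ has index one, $\mathcal B(u_1)\ge0$. Cauchy's inequality gives

$$\mathcal B(u)+\int\frac{3u^2}\omega\ \ge\ 3\lambda^2\Big[\frac{(\int\sigma v)^2}{\int\sigma^2\omega}-\int\sigma v\Big].$$

By (13), this is positive for $\lambda\ne0$. For $\lambda=0$ and $u\ne0$, the left side is at least $\int3u^2/\omega>0$. ∎

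## 5. Brake orbits with prescribed energy and angular momentum

Let $H$ be the total energy and $L=2c$ the angular momentum. Newtonian scaling preserves both $\theta$ and $HL^2$.

Call an orbit of the reduced $(r,z)$ system a **monotone brake orbit** if it runs from a point with $z=\dot r=0$ to a point with $\dot r=\dot z=0$, with $z>0$ and $r$ nonincreasing in between. For $L>0$, these orbits are exactly the rescalings of monotone solutions.

**Theorem 2.** *As $\theta$ increases from $\theta_0$ to $\pi$, the value of $HL^2$ on $\mathcal P_\theta$ increases strictly from $-(4m+1)^2/4$ to $0$. Consequently, whenever $L>0$ and*

$$-\frac{(4m+1)^2}4<HL^2<0,$$

*there is exactly one monotone brake orbit with energy $H$ and angular momentum $L$. For other values of $HL^2$ there is none.*

*Proof.* Put $f(\theta)=\min\mathcal F_\theta$. Then $df/d\theta=c$. We have $f(\theta+\varepsilon)\le\mathcal F_{\theta+\varepsilon}(r+\varepsilon ru,z)$, with equality at $\varepsilon=0$. Compare second derivatives, using (8) and $r\le\rho$, to obtain

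$$\frac1c\frac{dc}{d\theta}\le\frac1\theta\Big(1+2\int u\,d\phi\Big)^2+\int\Big(u'^2-4u^2+\frac{3(1+4m\Psi)}\omega u^2\Big)d\phi.$$

Choose $u=-\lambda\omega$, with $\lambda\int\omega=2/3$. By (4), the last integral is

$$-\lambda^2\int(\omega^2+2\omega'^2)<-\frac4{9\theta}.$$

Hence $dc/d\theta<-c/(3\theta)$.

Stationarity under dilations shows that $\int V$ is twice the kinetic part of $\mathcal F_\theta$. It follows that $H=-\frac23f$ and $f\ge\frac32c\theta$. Therefore

$$\frac d{d\theta}(fc^2)<c^2\Big(c-\frac{2f}{3\theta}\Big)\le0,$$

and $HL^2=-\frac83fc^2$ is strictly increasing.

At $\theta_0$, the Euler orbit gives $HL^2=-(4m+1)^2/4$. As $\theta\to\pi$, $c\to0$ while $f$ stays bounded. Finally, Lemma 3 and Section 3 show that the pairs in Theorem 1(II) are all the monotone solutions. ∎

The theorem covers both compact and noncompact energy surfaces. A restriction such as monotonicity is necessary: for small $m$, one energy surface can carry arbitrarily many simple symmetric brake orbits [9].

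## 6. Summary and discussion

The Euler–spatial–Broucke transition observed in [6] holds for every mass ratio, and it describes the entire set of minimizers. The minimizer leaves the Euler orbit exactly at $\theta_0(m)$. It then follows one analytic arc, without folds or branching in this boundary value problem, and ends at the collision orbit. Up to scaling, the same arc accounts for all monotone brake orbits with nonzero angular momentum.

Nondegeneracy here concerns the boundary value problem and does not imply dynamical stability. We have not proved the stability intervals or the chaotic oscillation near $\theta=\pi/2$ reported in [6]. Theorem 1 identifies a unique orbit to which each of those questions refers.

## References

1. A. Chenciner and R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses, *Ann. of Math.* 152 (2000), 881–901.
2. A. Chenciner, Action minimizing solutions of the Newtonian n-body problem: from homology to symmetry, *Proc. ICM 2002*, arXiv:math/0304449.
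3. O. Stavriianov, The figure eight is the unique action minimiser in its symmetry class, arXiv:2612.12537.
4. D. Offin and H. Cabral, Hyperbolicity for symmetric periodic orbits in the isosceles three body problem, *Discrete Contin. Dyn. Syst. Ser. S* 2 (2009).
5. M. Shibayama, Existence and stability of periodic solutions in the isosceles three-body problem, *RIMS Kôkyûroku Bessatsu* B13 (2009), 141–155.
6. D. Yan and T. Ouyang, New phenomenons in the spatial isosceles three-body problem, arXiv:1404.4459.
7. R. Broucke, On the isosceles triangle configuration in the planar general three body problem, *Astron. Astrophys.* 73 (1979), 303–313.
8. D. Yan, R. Liu, X. Hu, W. Mao and T. Ouyang, New phenomena in the spatial isosceles three-body problem with unequal masses, *Int. J. Bifurcation and Chaos* 25 (2015).
9. X. Hu, L. Liu, Y. Ou, P. A. S. Salomão and G. Yu, A symplectic dynamics approach to the spatial isosceles three-body problem, arXiv:2308.00338.
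10. X. Hu, L. Liu, Y. Ou, Z. Qiao and P. A. S. Salomão, ECH constraints and twist dynamics in the spatial isosceles three-body problem, arXiv:2602.24025.
11. S. Sakaguchi and M. Shibayama, A minimax approach to relative periodic orbits in symmetric three-degree-of-freedom Hamiltonian systems, arXiv:2607.00517.
12. V. Barutello and S. Terracini, Action minimizing orbits in the n-body problem with simple choreography constraint, arXiv:math/0307088.
13. B. Kawohl, *Rearrangements and Convexity of Level Sets in PDE*, Lecture Notes in Math. 1150, Springer, 1985.
14. G. G. Lorentz, An inequality for rearrangements, *Amer. Math. Monthly* 60 (1953), 176–179.
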